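\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\del}{\partial}
\newcommand{\dt}{\frac{\partial}{\partial t}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\| #1 \|}
\newcommand{\gD}{\Delta}
\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\tfH}{\mathring{\nabla}^2}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ca}{Ca}

\begin{document}

\title[A monotone quantity for the $L^2$ flow on surfaces]{A monotone quantity
for the $L^2$ curvature flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Streets' theorems on long time existence and
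exponential convergence for the gradient flow of the $L^2$ curvature energy on
closed surfaces.  One monotone quantity replaces the bubbling and blowup
analysis.  The proof needs no bound on the initial energy, so it also shows that
the volume normalized flow converges to a constant curvature metric from every
initial metric.
\end{abstract}


\maketitle

\section{Introduction}

The subject of this paper is the $L^2$ curvature flow in dimension two.
Throughout, $M$ is a closed connected surface, orientable or not, and all metrics
are smooth.  For a metric $g$ with scalar curvature $s$ and average scalar
curvature $\bar s$, the curvature energy and the Calabi energy are
\begin{align*}
\FF(g) = \int_M s^2 dV, \qquad
\Ca(g) = \int_M (s - \bar s)^2 dV = \FF(g) - \frac{16 \pi^2 \chi(M)^2}{\Vol(g)}.
\end{align*}
Up to a constant rescaling of time, the negative gradient flow of $\FF$ is
\begin{align} \label{flow}
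\dt g = (\gD s) g - \N^2 s + \frac14 s^2 g,
\end{align}
and its volume preserving form is
\begin{align} \label{vnflow}
\dt g = (\gD s) g - \N^2 s + \frac14 \left( s^2 - \frac{\FF(g)}{\Vol(g)} \right) g.
\end{align}
Streets \cite{Streets} proved the following.

\begin{thm} \label{existence}
For every metric $g_0$ on $M$, the solutions of \eqref{flow} and \eqref{vnflow}
starting at $g_0$ exist on $[0, \infty)$.
\end{thm}

\noindent He also obtained exponential convergence of \eqref{vnflow} under the
hypothesis $\FF(g_0) \Vol(g_0) < 16 \pi^2 (\brs{\chi(M)} + 1)^2$, and conjectured
that the hypothesis is unnecessary (\cite{Streets} Theorem 2 and Section 4).  His
arguments use Chen's concentration-compactness theorem and bubble trees
\cite{Chen}, results on extremal metrics with cusps \cite{Chenextremal}, and a
blowup argument based on the compactness theory of \cite{Streets1}.  We prove both
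theorems without these tools, and the energy hypothesis disappears along the way.

\begin{thm} \label{convergence}
For every metric $g_0$ on $M$, the solution of \eqref{vnflow} starting at $g_0$
converges exponentially, in every $C^k$ norm, to a metric of constant scalar
curvature.
\end{thm}

The idea is as follows.  Let $\LL$ be the Liouville energy of a unit volume
metric, with a constant added to make it positive.  Along the flow,
$\ddt \LL$ is at most $-\ddt \FF$ times the Poincar\'e constant of the metric.
The Poincar\'e constant in turn grows at most \emph{linearly} in $\LL$.  Hence
\begin{align*}
\log \LL + C \FF
\end{align*}
is nonincreasing for a suitable $C$.  This bounds the conformal factor, up to a
M\"obius transformation, uniformly in time, and the rest is integration by parts.

To our knowledge this monotone quantity and the unrestricted convergence are new.
The other ingredients have precedents.  The conformal gauge and the formula for
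$\ddt \FF$ are from \cite{Streets}, and are derived again below.  The Liouville
energy is itself monotone for the Calabi flow, which was studied on surfaces in
\cite{Chrusciel, Chencalabi, Struwe}.  Our passage from energy bounds to a $C^0$
bound is that of Chen (\cite{Chencalabi}, second proof of Proposition 5.1), combined on
the sphere with the normalization of Onofri \cite{Onofri} and
Osgood--Phillips--Sarnak \cite{OPS}.  The interpolation method is Hamilton's
\cite{Hamilton}.  The decay estimate adapts an argument of Phong and Sturm
(\cite{PS} Section 3) for the K\"ahler--Ricci flow.

\section{Proof of Theorem \ref{existence}}

We first put the flow in conformal form.  Equation \eqref{vnflow} preserves
volume, and if $g(t)$ is a solution then so is $c g(t/c^2)$, so we take the volume
to be $1$.  Consider the volume preserving flow
\begin{align} \label{conformalflow}
\dt g = \phi g, \qquad \phi = \gD s + \frac14 \left( s^2 - \FF \right).
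\end{align}
Given a solution, define diffeomorphisms by $\del_t \psi_t = - \frac12 (\N s)
\circ \psi_t$, $\psi_0 = \Id$.  Since $L_{\N s} g = 2 \N^2 s$, the metrics
$\psi_t^* g(t)$ solve \eqref{vnflow} on the same time interval.  Next, given a
unit volume solution $g(t)$ of \eqref{vnflow} and $A_0 > 0$, put
\begin{align*}
A(t) = A_0 \exp \left( \frac14 \int_0^t \FF \right), \qquad
\tau(t) = \int_0^t A^2 \geq A_0^2 t.
\end{align*}
Then $A(t) g(t)$ solves \eqref{flow} in the time variable $\tau$.  Both
substitutions can be reversed, so it is enough to prove long time existence for
\eqref{conformalflow}.

By uniformization, fix a metric $h$ conformal to $g_0$ with unit volume and
constant scalar curvature $s_h = 4 \pi \chi(M)$.  For $g = e^{2u} h$ one has
\begin{align} \label{gauss}
s e^{2u} = s_h - 2 \gD_h u.
\end{align}
The rescaling above removes the nonlocal term from \eqref{conformalflow}, and
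leaves the quasilinear parabolic equation $\del_\tau u = - e^{-4u} \gD_h^2 u +
(\text{terms of order} \leq 3)$.  Such an equation has a unique smooth short time
solution for smooth initial data \cite{MM}.  Let $g(t)$, $0 \leq t < T \leq
\infty$, be the maximal solution of \eqref{conformalflow}.

Define the Liouville energy of $g = e^{2u} h$ by
\begin{align*}
\LL(g) = c_0 + \int_M \left( \brs{\N u}_h^2 + s_h u \right) dV_h,
\end{align*}
where the constant $c_0$ is chosen in Lemma \ref{static}.  By \eqref{gauss}, any
conformal variation $\del_t g = \phi g$ satisfies
\begin{align} \label{variation}
\del_t dV = \phi \, dV, \qquad \del_t s = - \gD \phi - s \phi, \qquad
\ddt \LL = \frac12 \int_M s \phi \, dV.
\end{align}
We write $\nm{\cdot}_p$ for the $L^p$ norm with respect to $g$, and $\tfH s$ for
the traceless Hessian of $s$.

\begin{lemma} \label{evolution}
Let $Q = \gD s + \frac12 (s^2 - \FF)$.  Along \eqref{conformalflow},
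\begin{align}
\ddt \FF &= - \nm{Q}_2^2 - 2 \nm{\tfH s}_2^2, \label{dF} \\
\ddt \LL &= \frac14 \int_M (s - \bar s) Q \, dV - \frac14 \nm{\N s}_2^2. \label{dL}
\end{align}
\begin{proof}
We have $2 \phi = Q + \gD s$, and each of $\phi$, $Q$, $\gD s$ has integral zero.
So \eqref{variation} gives \eqref{dL}, and also
\begin{align*}
\ddt \FF = - 2 \int_M \phi \left( \gD s + \tfrac12 s^2 \right) dV
= - \int_M (Q + \gD s) Q \, dV.
\end{align*}
Finally, by the Bochner formula,
\begin{equation*}
2 \nm{\tfH s}_2^2 = \int_M \left( (\gD s)^2 - s \brs{\N s}^2 \right) dV
= \int_M Q \, \gD s \, dV. \qedhere
\end{equation*}
\end{proof}
\end{lemma}

We will use three classical facts about fixed metrics.  Recall that the Dirichlet
integral $\int_M \brs{\N f}^2 dV$ is conformally invariant.

\begin{enumerate}
\item[(a)] (Trudinger \cite{Trudinger}; see \cite{Fontana} for closed manifolds.)
There are $\alpha, C > 0$ such that $\int_M e^{\alpha f^2} dV_h \leq C$ whenever
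$\int_M f dV_h = 0$ and $\int_M \brs{\N f}^2 dV \leq 1$.

\item[(b)] (Hersch \cite{Hersch}, Aubin \cite{Aubin}.)  Let $h$ be the round unit
volume metric on $S^2$.  Call $e^{2v} h$ \emph{balanced} if $\int x_i e^{2v} dV_h
= 0$ for the three coordinate functions $x_i$.  Every metric conformal to $h$ has
a balanced pullback by an orientation preserving M\"obius transformation.  For
each $a > \frac12$ there is $C_a$ such that all balanced metrics satisfy
\begin{align*}
\log \int e^{2v} dV_h \leq \frac{a}{4 \pi} \int \brs{\N v}^2 dV
+ 2 \int v \, dV_h + C_a.
\end{align*}

\item[(c)] (Kazdan--Warner \cite{KW}, Bourguignon--Ezin \cite{BE}.)  If $Y$ is a
conformal vector field on a closed surface $(M, g)$, then $\int_M Y(s) \, dV = 0$.
\end{enumerate}

\begin{lemma} \label{static}
There are constants $c_0, C_1 > 0$, depending only on $h$, such that the following
holds for every unit volume metric $g$ conformal to $h$.
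\begin{enumerate}
\item[(i)] $g$ is isometric to a metric $e^{2v} h$ with
$1 + \int_M \brs{\N v}^2 dV \leq 4 \LL(g)$.
\item[(ii)] $\nm{f - \bar f}_2^2 \leq C_1 \LL(g) \nm{\N f}_2^2$ for all smooth
$f$, where $\bar f = \int_M f dV_g$.
\item[(iii)] $\sup \brs{v}$ is bounded in terms of $h$ and upper bounds for
$\LL(g)$ and $\FF(g)$.
\end{enumerate}
\begin{proof}
(i) Write $g = e^{2u} h$.  If $M \neq S^2$, take $v = u$.  If $M = S^2$, let
$e^{2v} h$ be a balanced pullback of $g$.  Pulling back does not change $\LL$.
Indeed, the orientation preserving M\"obius group is connected, and along the flow
of a conformal field $Y$ we have, by \eqref{variation} and (c),
\begin{align*}
\ddt \LL = \frac12 \int_M s \divg Y \, dV = 0.
\end{align*}
Put $m = \int_M v \, dV_h$.  Since $\int_M e^{2v} dV_h = 1$, Jensen's inequality
gives $m \leq 0$.  We claim that
\begin{align*}
s_h m \geq - \frac34 \int_M \brs{\N v}^2 dV - C,
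\end{align*}
which proves (i) with $c_0 = C + \frac14$.  If $\chi(M) \leq 0$ the left side is
nonnegative.  On $S^2$, where $s_h = 8 \pi$, the claim is (b) with $a = \frac34$.
On $\mathbb{RP}^2$, where $s_h = 4 \pi$, apply (b) to the lift of $v$ to $S^2$.
This lift is even, hence balanced, and has twice the Dirichlet integral.

(ii) We may assume $g = e^{2v} h$.  Put $D = 1 + \int_M \brs{\N v}^2 dV$.  For
$p > 0$, the inequality $p (v - m) \leq \alpha (v - m)^2 / D + p^2 D / (4 \alpha)$
and (a) give
\begin{align} \label{moments}
\int_M e^{pv} dV_h \leq \int_M e^{p (v - m)} dV_h \leq C e^{p^2 D / (4 \alpha)}.
\end{align}
Normalize a nonconstant $f$ by $\int_M f dV_h = 0$ and $\nm{\N f}_2 = 1$.  By
Jensen's inequality for the probability measure $dV_g = e^{2v} dV_h$, followed by
the Cauchy--Schwarz inequality,
\begin{align*}
\exp \left( \frac{\alpha}{2} \int_M f^2 dV_g \right)
\leq \left( \int_M e^{\alpha f^2} dV_h \right)^{\frac12}
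\left( \int_M e^{4v} dV_h \right)^{\frac12} \leq C e^{2D/\alpha}.
\end{align*}
Taking logarithms, $\nm{f - \bar f}_2^2 \leq \nm{f}_2^2 \leq C D \leq 4 C \LL(g)$.

(iii) By \eqref{moments} with $p = 2$, the quantity $e^{-2m} = \int_M e^{2(v - m)}
dV_h$ is bounded, and hence so is $m$.  By H\"older's inequality and
\eqref{moments} with $p = 6$,
\begin{align*}
\nm{s e^{2v}}_{L^{3/2}(h)} \leq \FF(g)^{\frac12} \nm{e^v}_{L^6(h)}
\end{align*}
is bounded.  So \eqref{gauss} bounds $\gD_h v$ in $L^{3/2}(h)$, and elliptic
regularity bounds $v$ in $W^{2, 3/2}(h) \subset C^0$.
\end{proof}
\end{lemma}

The next proposition is the main step.  From here on, constants may depend on
$g_0$ and on the order of the derivatives involved, but not on $t$.

\begin{prop} \label{monotone}
The quantity $\log \LL + \frac{C_1}{16} \FF$ is nonincreasing along
\eqref{conformalflow}.  Consequently each $g(t)$, $0 \leq t < T$, is isometric to a
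metric $e^{2v} h$ with $\brs{v} \leq C$.
\begin{proof}
By \eqref{dL}, Lemma \ref{static}(ii) and \eqref{dF},
\begin{align*}
\ddt \LL \leq \frac14 \sqrt{C_1 \LL} \, \nm{\N s}_2 \nm{Q}_2 - \frac14 \nm{\N s}_2^2
\leq \frac{C_1}{16} \LL \nm{Q}_2^2 \leq - \frac{C_1}{16} \LL \ddt \FF.
\end{align*}
This is the first claim.  Since $0 \leq \FF \leq \FF(g_0)$, it follows that $\LL$
is bounded, and Lemma \ref{static}(iii) applies.
\end{proof}
\end{prop}

In particular the Sobolev inequalities of $h$ hold for functions on $(M, g(t))$
with uniform constants.  Applying them to $\brs{S}$, for a tensor $S$, gives
\begin{align} \label{sobolev}
\nm{S}_4^2 \leq C \nm{S}_2 \left( \nm{S}_2 + \nm{\N S}_2 \right), \qquad
\nm{S}_\infty \leq C \left( \nm{S}_4 + \nm{\N S}_4 \right).
\end{align}
Moreover, for any metric, iterating $\nm{\N S}_2^2 = - \int_M \langle S, \gD S
\rangle dV \leq \sqrt2 \nm{S}_2 \nm{\N^2 S}_2$ gives
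\begin{align} \label{interpolation}
\nm{\N^j f}_2 \leq C \nm{f}_2^{1 - j/l} \nm{\N^l f}_2^{j/l}, \qquad 0 \leq j \leq l.
\end{align}

\begin{lemma} \label{derivatives}
For every $k \geq 0$ one has $\nm{\N^k s}_\infty \leq C_k$ on $[0, T)$.
\begin{proof}
By \eqref{sobolev} it suffices to bound $y = \nm{\N^k s}_2^2$ for each $k$.  Let
$*$ denote a linear combination of contractions with universal coefficients, and
let $R$ denote any expression of the form
\begin{align*}
\sum_{a + b = k + 2} \N^a s * \N^b s + \sum_{a + b + c = k} \N^a s * \N^b s * \N^c s
+ \FF * \N^k s.
\end{align*}
By \eqref{variation}, $\del_t s = - \gD^2 s - \frac14 \gD (s^2) - s \phi$, and the
variation of the connection is linear in $\N \phi$.  Hence $\del_t \N^k s = - \N^k
\gD^2 s + R$.  The curvature tensor is $s$ times a parallel tensor, so commuting
derivatives gives
\begin{align*}
\del_t \N^k s = - \N^j \N^i \N_i \N_j \N^k s + R.
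\end{align*}
Differentiating the norm and the volume form contributes $(1 - k) \phi \brs{\N^k
s}^2$ to the integrand of $y'$, and $\phi \N^k s$ is also of the form $R$.
Integrating by parts twice,
\begin{align*}
y' + y \leq - 2 \nm{\N^{k+2} s}_2^2 + y + \int_M \brs{\N^k s} \brs{R} dV.
\end{align*}
Define $N \geq 1$ by $N^{k+2} = 1 + \nm{\N^{k+2} s}_2$.  As $\nm{s}_2^2 = \FF$ is
bounded, \eqref{interpolation} and \eqref{sobolev} give
\begin{align*}
\nm{\N^j s}_2 \leq C N^j \quad (j \leq k + 2), \qquad
\nm{\N^j s}_4 \leq C N^{j + \frac12} \quad (j \leq k + 1).
\end{align*}
The terms coming from the first sum in $R$, ordered so that $a \leq b$, are at most
$C \nm{\N^k s}_4 \nm{\N^a s}_4 \nm{\N^b s}_2 \leq C N^{2k+3}$.  Those from the second
sum are at most $C N^{2k+2}$, on placing all four factors in $L^4$.  The remaining
terms are at most $C y \leq C N^{2k}$.  Therefore
\begin{align*}
y' + y \leq - 2 \left( N^{k+2} - 1 \right)^2 + C N^{2k+3} \leq C',
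\end{align*}
and $y$ is bounded.
\end{proof}
\end{lemma}

The following standard lemma (compare \cite{Hamilton} Section 14) turns intrinsic
bounds into convergence.

\begin{lemma} \label{limit}
Let $g(t)$, $0 \leq t < T \leq \infty$, be any smooth family of metrics on $M$.
Suppose that for some $\delta > 0$ and all $k \geq 0$, $\nm{\N^k \del_t g}_\infty
\leq C_k e^{- \delta t}$.  Then $g(t)$ converges smoothly to a metric $g_T$ as
$t \to T$, and $\nm{g(t) - g_T}_{C^k(g(0))} \leq C_k' e^{- \delta t}$.
\begin{proof}
The case $k = 0$ of the hypothesis shows that the metrics are uniformly
equivalent.  Let $\hat\N$ be the connection of $g(0)$, and let $B = \N - \hat\N$.
Then $\del_t B = g^{-1} * \N \del_t g$ obeys bounds of the same form as $\del_t g$.
If $\hat\N^i B$ is bounded for all $i < k$, then
\begin{align*}
| \hat\N^k S | \leq C \sum_{j \leq k} \brs{\N^j S}
\end{align*}
for tensors $S$ of any fixed type.  Taking $S = \del_t B$ and integrating in time
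bounds $\hat\N^k B$.  By induction the inequality holds for every $k$.  Now take
$S = \del_t g$ and integrate in time.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose $T < \infty$.  By Lemma \ref{derivatives}, all covariant derivatives of
$\del_t g = \phi g$ are bounded on $[0, T)$.  As $T$ is finite, Lemma \ref{limit}
applies, and $g(t)$ has a smooth limit at time $T$.  Restarting the flow from this
limit contradicts maximality.  So $T = \infty$, and the substitutions at the start
of this section give global solutions of \eqref{vnflow} and \eqref{flow}.
\end{proof}

\section{Proof of Theorem \ref{convergence}}

\begin{proof}
We keep the notation of Section 2, now with $T = \infty$.  We first show that
\begin{align} \label{gap}
\Ca(g(t)) \leq C \nm{\N s}_2^2 \leq C' \nm{\tfH s}_2^2.
\end{align}
The first inequality is Lemma \ref{static}(ii), since $\LL$ is bounded.  The second
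is invariant under isometries, so by Proposition \ref{monotone} we may assume that
$g = e^{2v} h$ with $\brs{v} \leq C$.

For a vector field $X$, let $\DD_g X$ be the traceless part of $\frac12 L_X g$.
Then $\DD_g X = e^{2v} \DD_h X$, and the kernel consists of the conformal fields.
The symbol of $\DD_h$ is injective, since $\brs{\sigma(\xi) X}^2 = \frac12
\brs{\xi}^2 \brs{X}^2$.  So the fixed operator $\DD_h^* \DD_h$ is elliptic and has
discrete spectrum.  If $Y$ is the $L^2(h)$-projection of $X$ onto its kernel, it
follows that $\nm{X - Y}_{L^2(h)} \leq C \nm{\DD_h X}_{L^2(h)}$.  As $v$ is
bounded,
\begin{align*}
\nm{X - Y}_2 \leq C \nm{\DD_g X}_2.
\end{align*}
Take $X = \N s$, so that $\DD_g X = \tfH s$.  By (c), $\N s$ is orthogonal to $Y$
in $L^2(g)$.  Hence $\nm{\N s}_2 \leq \nm{\N s - Y}_2 \leq C \nm{\tfH s}_2$, which
proves \eqref{gap}.

Since $\Ca$ and $\FF$ differ by a constant, \eqref{dF} and \eqref{gap} give
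$\ddt \Ca \leq - 4 \delta \Ca$ for some $\delta > 0$.  Thus $\nm{s - \bar s}_2 \leq C
e^{-2 \delta t}$.  Applying \eqref{interpolation} to $s - \bar s$ with $l = 2j$, and
using Lemma \ref{derivatives} and \eqref{sobolev}, we obtain
\begin{align} \label{decay}
\nm{\N^k (s - \bar s)}_\infty \leq C_k e^{- \delta t} \qquad \text{for all } k \geq 0.
\end{align}
These bounds are diffeomorphism invariant, so they also hold for the solution
$\psi_t^* g(t)$ of \eqref{vnflow}.  Because $s^2 - \FF = (s - \bar s)(s + \bar s) -
\Ca$, they show that the right side of \eqref{vnflow} satisfies the hypothesis of
Lemma \ref{limit}.  So $\psi_t^* g(t)$ converges exponentially in every $C^k$ norm,
and by \eqref{decay} the limit has constant scalar curvature.
\end{proof}

\section{Further Questions}

Our estimates are made relative to the metric $h$, so they presuppose the
uniformization theorem.  It would be interesting to prove the bound of Lemma
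\ref{static}(ii) without a constant curvature background, particularly on the
sphere, as a step toward deriving uniformization from this flow.  One may also ask
how the constants, and the time at which exponential decay takes over, behave as
the conformal class degenerates.

\end{document}
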